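\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\re}{Re}
\newcommand{\T}{\mathbb T}
\newcommand{\AD}{A(\mathbb D)}

\title{On the sets of universality and of divergence of Fourier series in the disc algebra.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}
\begin{abstract}
We characterize the sets $E$ on which a function in the disc algebra can have a pointwise universal Fourier series and, for each such $E$, the sets which occur as the exact set of divergence of this series. We also characterize the compact sets which accept uniform universality. Some of them have Hausdorff dimension one.
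\end{abstract}
\maketitle

\section{Introduction and notation.}

We write $\mathbb D$ for the open unit disc and identify its boundary with $\T=\mathbb R/2\pi\mathbb Z$. Lebesgue measure is normalized so that $|\T|=1$. Arcs have positive length, and $\T$ counts as an open arc. The supremum norm is $\|\cdot\|$. We put $e_n(t)=e^{int}$ and
$$S_nf=\sum_{|k|\leq n}\widehat f(k)e_k,\qquad S^*f=\sup_n|S_nf|,$$
$$\Pi_nf=\sum_{k\leq n}\widehat f(k)e_k,\qquad \sigma_nf=\sum_{|k|\leq n}\Big(1-\frac{|k|}n\Big)\widehat f(k)e_k.$$
The disc algebra $\AD$ consists of the $f\in C(\T)$ without negative frequencies, and the trigonometric polynomials in it are called analytic. For $f\in C(\T)$, $\Div(f)$ is the set where $(S_nf)$ diverges. At all other points $S_nf\to f$, by Fej\'er's theorem.

Carleson's theorem says that $|\Div(f)|=0$, and Kahane and Katznelson \cite{KK} showed that every null set is contained in some $\Div(f)$. Which sets are \emph{equal} to some $\Div(f)$ is an old question, listed as open in \cite{Kar}. Buzdalin \cite{B1,B2} obtained all closed null sets and some further classes. Lukashenko \cite{L} found a continuous $f$ for which $\Div(f)$ is neither $F_\sigma$ nor $G_\delta$.

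Universality is an extreme form of divergence.

\begin{definition}
For $E\subseteq\T$, $U_p(E)$ is the class of $f\in C(\T)$ such that each Baire-1 function on $E$ is the pointwise limit on $E$ of a subsequence of $(S_nf)$. For compact $K\subseteq\T$, $U(K)$ is the class of $f\in C(\T)$ such that each continuous function on $K$ is the uniform limit on $K$ of a subsequence of $(S_nf)$.
\end{definition}

M\"uller \cite{M}, for $C(\T)$, and Herzog and Kunstmann \cite{HK}, for $\AD$, proved by category arguments that $U_p(E)\neq\emptyset$ for countable $E$ and that $U(K)\neq\emptyset$ for quasi all $K$. Papachristodoulos and Papadimitrakis \cite{PP} constructed, for each countable $E$, a function $f\in\AD\cap U_p(E)$ with $\Div(f)$ of Hausdorff dimension zero. They also showed that $U(K)=\emptyset$ for the ternary Cantor set. Other necessary conditions on $K$ are a porosity condition \cite{BJM} and a local condition of Dirichlet type \cite{KNP,BM}. No such obstruction exists in $H^p$, $p<\infty$, where every closed null set accepts uniform universality \cite{BM}, nor for the one-sided partial sums of continuous functions \cite{Kh}. For Bergman spaces, universality on Dirichlet sets is proved in \cite{BM}.

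Three problems are posed in \cite{PP}: (I) to construct a perfect $K$ and an $f\in\AD\cap U(K)$; (II) to study pointwise universality on uncountable sets; (III) to decide whether positive Hausdorff dimension excludes universality. We answer them by finding necessary and sufficient conditions, both on the set of universality and on the set of divergence.

\begin{definition}
Let $[A]_n$ be the set of points at distance less than $1/n$ from $A$. For $E\subseteq\T$ and $\delta>0$ put
$$\omega_n(E,\delta)=\sup_I\,\inf_{c\in\mathbb C}\frac{\big|I\cap[\{t\in E\,|\,|e^{int}-c|>\delta\}]_n\big|}{|I|},$$
where $I$ runs over all arcs. A compact set $K$ has property {\rm(U)} if
$$\liminf_{n\to\infty}\omega_n(K,\delta)=0\qquad\text{for every }\delta>0.$$
A set $E$ has property {\rm(P)} if there are $n_1<n_2<\cdots$ such that, for every $\delta>0$, $E$ is the union of an increasing sequence of sets $E_m$ with
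$$\lim_{k\to\infty}\omega_{n_k}(E_m,\delta)=0\qquad\text{for every }m.$$
\end{definition}

Thus $\omega_n(E,\delta)$ is small when, on every arc, $e_n$ is nearly constant along $E$, apart from a subset which is sparse in that arc at resolution $1/n$.

\begin{definition}
For a finite union $A$ of closed arcs and $0<\eta<1$, let $A(\eta)\supseteq A$ be the union of the open arcs $I$ with $|A\cap I|>\eta|I|$. A set $D\neq\T$ has property $(\Delta)$ if there are finite, possibly empty, unions $A_{m,j}$ of closed arcs such that
$$D=\bigcup_{m=1}^\infty\limsup_{j\to\infty}A_{m,j}=\bigcup_{m=1}^\infty\limsup_{j\to\infty}A_{m,j}(2^{-j}).$$
\end{definition}

Our main result (Theorems \ref{pointwise} and \ref{main}) is the following.

\medskip
\emph{There is $f\in\AD\cap U_p(E)$ with $\Div(f)\subseteq D$ if and only if $E$ has property {\rm(P)} and $E\subseteq F\subseteq G\subseteq D$ for some $F_\sigma$ set $F$ and some $G_\delta$ set $G$. One can have $\Div(f)=D$ if and only if, in addition, $D$ has property $(\Delta)$.}
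\medskip

Section 2 collects some estimates. In section 3 we prove the first half of this statement, and we show that $\AD\cap U(K)\neq\emptyset$ exactly when $K$ has property (U). In section 4 we show that $(\Delta)$ characterizes the sets of divergence for $\AD$, which gives the second half. Section 5 treats countable sets, Cantor sets and an explicit set of dimension one. For $C(\T)$ our results are less complete, and we end with the questions that remain.

Throughout, $C$ stands for absolute constants, not always the same.

\section{Partial sums, blocks and mean oscillation.}

Let $u_I$ be the mean of $u$ over the arc $I$. We use the BMO norm
$$\|u\|_*=\|u\|_1+\sup_I\frac1{|I|}\int_I|u-u_I|.$$
Clearly $\|u\|_*\leq3\|u\|$ and $\|\sigma_nu\|_*\leq\|u\|_*$. Also $\|T\circ u\|_*\leq2\|u\|_*$ if $T$ is 1-Lipschitz and $T(0)=0$.

We need three standard facts; see \cite{G}, Ch.~VI. The first is that $\|\Pi_0\phi\|_*\leq C\|\phi\|$. The second is Fefferman's theorem: every $u\in\mathrm{BMO}$ can be written as
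\begin{equation}\label{feff}
u=\psi+\Pi_0\phi,\qquad\|\psi\|+\|\phi\|\leq C\|u\|_*.
\end{equation}
The third follows from the bound $CN(1+N|x|)^{-2}$ for the Fej\'er kernel:
\begin{equation}\label{fejer}
|\sigma_Nu(t)-u_{(t-1/n,\,t+1/n)}|\leq C\|u\|_*,\qquad n/3\leq N\leq n.
\end{equation}

\begin{lemma}\label{bern}
If $u$ is a trigonometric polynomial of degree at most $n$, then $\|u'\|\leq4n\|u\|_*$.
\end{lemma}
\begin{proof}
Let $M=\|u'\|=|u'(t)|$. Bernstein's inequality gives $\|u''\|\leq nM$, so $|u(t+s)-u(t-s)|\geq Ms$ for $0\leq s\leq1/n$. Integrating in $s$ we get $M/(2n^2)\leq(2/n)\|u\|_*$.
\end{proof}

\begin{lemma}\label{rem}
Let $f\in C(\T)$ and $u_n=\sigma_n\Pi_0(e_{-n}f)$. Then $\|u_n\|_*\to0$. The difference $S_nf-\sigma_nf$ equals $e_nu_n$ if $f\in\AD$, and $2\re(e_nu_n)$ if $f$ is real.
\end{lemma}
\begin{proof}
We have $e_nu_n=\sum_{k=0}^n\frac kn\widehat f(k)e_k$. This gives both identities, and also $\|u_n\|_*\to0$ when $f$ is a trigonometric polynomial. Since $\|u_n\|_*\leq C\|f\|$, the general case follows by density.
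\end{proof}

For $q\in\mathbb N$ put $N_q(p)=\sum_l(1+|l|/q)|\widehat p(l)|$.

\begin{lemma}\label{cut}
If $p,h$ are trigonometric polynomials and the spectrum of $h$ lies in $q\mathbb Z$, then $\|\Pi_n(ph)-p\,\Pi_nh\|\leq N_q(p)\|h\|$ for all $n\in\mathbb Z$.
\end{lemma}
\begin{proof}
We have $\Pi_n(e_lh)=e_l\Pi_{n-l}h$, and $\Pi_{n-l}h-\Pi_nh$ has at most $1+|l|/q$ terms, each of modulus at most $\|h\|$.
\end{proof}

As in \cite{KK} and \cite{PP}, our functions are sums of blocks. Suppose that the analytic polynomials $P_i$ have their spectra in \emph{successive blocks}, that is, in intervals $\mathcal B_i$ of integers with $\max\mathcal B_i<\min\mathcal B_{i+1}$. If $\sum\|P_i\|<\infty$, then $f=\sum P_i\in\AD$ and
\begin{equation}\label{block}
\|S_nf-f-S_nP_i\|\leq\sum_{l\geq i}\|P_l\|,\qquad\max\mathcal B_{i-1}<n\leq\max\mathcal B_i.
\end{equation}
Consequently
\begin{equation}\label{blockdiv}
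\Div(f)=\{t\,|\,S^*P_i(t)\not\to0\}.
\end{equation}
Multiplying an analytic polynomial $P$ by $e_M$, $M\geq0$, moves its spectrum but changes neither $\|P\|$ nor $S^*P$.

\begin{lemma}\label{dec}
A set $D$ equals $\Div(g)$ for some $g\in\AD$ if and only if there are analytic polynomials $g_j$ with $\sum\|g_j\|<\infty$ and $D=\{t\,|\,S^*g_j(t)\not\to0\}$. In that case they can be chosen with $\|g_j\|\leq4^{-j}$.
\end{lemma}
\begin{proof}
Given the $g_j$, move them to successive blocks and use \eqref{blockdiv}.

Given $g$, let $V_N=2\sigma_{2N}-\sigma_N$ be the de la Vall\'ee Poussin operators. Choose $N_{j+1}\geq2N_j$ so that $g_j=V_{N_{j+1}}g-V_{N_j}g$ satisfies $\|g_j\|\leq4^{-j}$. For $2N_j\leq n<2N_{j+1}$ we have
$$S_ng=V_{N_j}g+S_ng_j+S_ng_{j+1},$$
so $S^*g_j(t)\to0$ implies $S_ng(t)\to g(t)$. Conversely, the multiplier taking $g$ to $g_j$ vanishes on $[0,N_j]$ and has total variation $2$ on $[0,\infty)$. Summation by parts gives $S^*g_j(t)\leq C\sup_{n\geq N_j}|S_ng(t)-g(t)|$.
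\end{proof}

\section{Universality on $E\subseteq\T$ and convergence outside a prescribed set.}

Our first aim is to extend $e_{-n}$ from $E$, approximately, to a function of small BMO norm. The tool is a theorem of Garnett and Jones \cite{GJ1}. We prove the form we need, using their device \cite{GJ2} of averaging over dyadic grids.

\begin{lemma}\label{gj}
Let $\lambda\geq1$ and let $A,B$ be open sets with $|A|\leq e^{-\lambda}$ and $\min(|A\cap I|,|B\cap I|)\leq e^{-\lambda}|I|$ for every arc $I$. Then there is $\varphi:\T\to[0,1]$ with $\varphi=1$ on $A$, $\varphi=0$ on $B$ and $\|\varphi\|_*\leq C/\lambda$.
\end{lemma}
\begin{proof}
Rotate the dyadic grid by $\alpha$. For each of its arcs $J$ put
$$a_J=\max\Big(0,1-\frac1\lambda\log\frac{|J|}{|A\cap J|}\Big),\qquad b_J=\min\Big(1,\frac1\lambda\log\frac{|J|}{|B\cap J|}\Big).$$
Both lie in $[0,1]$, and $a_J=0$ or $b_J=1$, so $a_J\leq b_J$. Put $c_\T=a_\T=0$ and, inductively, let $c_J$ be the point of $[a_J,b_J]$ nearest to the value of $c$ at the parent of $J$.

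Fix $J_0$ and $s>0$. If $J\subseteq J_0$ is maximal with $c_J>c_{J_0}+s$, then $a_J=c_J>a_{J_0}+s$. So the density of $A$ in $J$ exceeds $e^{\lambda s}$ times its density in $J_0$, and these arcs $J$ have total measure at most $e^{-\lambda s}|J_0|$. Using $B$, the same holds for the maximal $J$ with $c_J<c_{J_0}-s$. In particular $c$ changes by at most $(\log2)/\lambda$ from parent to child.

Let $\varphi_\alpha(t)$ be the upper limit of $c_J$ as $J$ shrinks to $t$. Then $\varphi_\alpha=1$ on $A$, $\varphi_\alpha=0$ on $B$, and $\int_{J_0}|\varphi_\alpha-c_{J_0}|\leq2|J_0|/\lambda$ for every $J_0$. In particular $\|\varphi_\alpha\|_1\leq2/\lambda$.

Let $\varphi$ be the mean of $\varphi_\alpha$ over $\alpha\in\T$. An arc $I$ with $2^{-r-1}<|I|\leq2^{-r}$ is covered by one or two arcs of generation $r$. If their first common ancestor is $d(\alpha)$ generations above them, the mean oscillation of $\varphi_\alpha$ on $I$ is at most $C(1+d(\alpha))/\lambda$. Now $d(\alpha)>d$ only if $I$ contains an endpoint of generation $r-d$, which happens for a set of $\alpha$ of measure at most $2^{-d}$. Averaging over $\alpha$ completes the proof.
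\end{proof}

\begin{lemma}\label{ext}
Let $0<\delta\leq1/4$, $n_k\to\infty$ and $\omega_{n_k}(L,\delta)\to0$. Then there are bounded functions $v_k$ with $\|v_k\|_*\to0$ such that, for all large $k$,
$$|v_k(s)-e^{-in_kt}|\leq12\delta\qquad\text{whenever }t\in L,\ |s-t|<1/n_k.$$
\end{lemma}
\begin{proof}
First, $|\overline L|=0$. Otherwise let $I$ be the arc of length $1/n$ centred at a density point of $\overline L$. For large $n$ it contains $t,t'\in L$ with $|e^{int}-e^{int'}|>1/2$, and this forces $\omega_n(L,\delta)=1$. Hence there are $\lambda_k\to\infty$ with
$$\max\big(\omega_{n_k}(L,\delta),\,|[L]_{n_k}|\big)\leq e^{-\lambda_k}.$$

Fix $k$ with $\lambda_k\geq1$ and write $n=n_k$. Let $x(t)$ be one of the positive or negative parts of $\cos nt$ or $\sin nt$. For $1\leq l\leq\lceil1/(3\delta)\rceil$ put
$$A_l=[\{t\in L\,|\,x(t)\geq3l\delta\}]_n,\qquad B_l=[\{t\in L\,|\,x(t)\leq3(l-1)\delta\}]_n.$$
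Since $|x(t)-x(t')|\leq|e^{int}-e^{int'}|$, for every $c$ one of $A_l,B_l$ is contained in $[\{t\in L\,|\,|e^{int}-c|>\delta\}]_n$. So Lemma \ref{gj} applies to $A_l,B_l,\lambda_k$ and gives a function $\varphi_l$. The sum $w=3\delta\sum_l\varphi_l$ satisfies $\|w\|_*\leq C/\lambda_k$, and $|w(s)-x(t)|\leq3\delta$ for $t\in L$, $|s-t|<1/n$. We obtain $v_k$ by combining the four functions $w$ with coefficients $\pm1,\pm i$.
\end{proof}

Let $T_j$ be the nearest point projection of $\mathbb C$ onto $\{|z|\leq18\cdot2^{-j}\}$. For a sequence $(z_j)_{j\geq2}$ put
$$\Phi((z_j))=z_2+\sum_{j\geq2}T_j(z_{j+1}-z_j).$$
If $|z_j-z|\leq12\cdot2^{-j}$ for $2\leq j\leq J$, the terms with $j<J$ telescope, and so
\begin{equation}\label{tel}
|\Phi((z_j))-z|\leq48\cdot2^{-J}.
\end{equation}

\begin{lemma}\label{peak}
If $E$ has property {\rm(P)}, there are $n_1<n_2<\cdots$ and analytic polynomials $Q_k$ with spectrum in $[n_k/2,3n_k/2]$ such that $\|Q_k\|\to0$ and $S_{n_k}Q_k\to1$ pointwise on $E$. If $E$ is compact and has property {\rm(U)}, the convergence can be made uniform.
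\end{lemma}
\begin{proof}
For $j\geq2$ let $E^j_m$ be the sets given by (P) for $\delta=2^{-j}$. Apply Lemma \ref{ext} to each of them, and let $m=m(j,k)$ tend to infinity slowly enough as $k\to\infty$. For each $j$ we get functions $v^j_k$ with $\|v_k^j\|_*\to0$ such that, for each $t\in E$ and all large $k$,
$$|v^j_k(s)-e^{-in_kt}|\leq12\cdot2^{-j},\qquad|s-t|<1/n_k.$$
Put $v_k=\Phi((v_k^j)_j)$. The $j$-th term of this series has BMO norm at most $C2^{-j}$, and this norm tends to $0$ as $k\to\infty$. Hence $\|v_k\|_*\to0$. By \eqref{tel},
$$\sup_{|s-t|<1/n_k}|v_k(s)-e^{-in_kt}|\to0,\qquad t\in E.$$

Write $v_k=\psi_k+\Pi_0\phi_k$ as in \eqref{feff}, and put $N=\lfloor n_k/2\rfloor$ and $Q_k=e_{n_k}\sigma_N\phi_k$. Then $\|Q_k\|\leq C\|v_k\|_*$ and
$$S_{n_k}Q_k=e_{n_k}(\sigma_Nv_k-\sigma_N\psi_k),$$
which tends to $1$ on $E$ by \eqref{fejer}.

Under (U), choose $n_k$ with $\omega_{n_k}(E,1/k)\leq1/k$ and take $E^j_m=E$. Then all the estimates are uniform in $t\in E$.
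\end{proof}

The map $\Phi$ also proves a classical fact which we shall use: \emph{a Baire-1 function $h$ on $E$ is the pointwise limit on $E$ of functions continuous on all of $\T$.} Indeed, preimages of open discs under $h$ are $F_\sigma$ in $E$. So for each $j$ there are compact sets $L_1,L_2,\ldots$ covering $E$ and constants $c_r$ with $|h-c_r|\leq2^{-j}$ on $E\cap L_r$. Choose $h_k^j\in C(\T)$ which, for each $r\leq k$, equals $c_r$ at the points of $L_r$ at distance at least $1/k$ from $L_1\cup\cdots\cup L_{r-1}$. For each $t\in E$ we have $|h^j_k(t)-h(t)|\leq2^{-j}$ for large $k$. By \eqref{tel}, the continuous functions $\Phi((h^j_k)_j)$ tend to $h$ on $E$.

We now construct the universal function. Let $Q_k$ be as in Lemma \ref{peak}, and let
$$E\subseteq F=\bigcup_iF_i\subseteq G=\bigcap_iG_i,$$
with $F_i$ compact and increasing, $G_i$ open and decreasing. Choose smooth $\chi_i$ equal to $1$ on $F_i$ and to $0$ outside $G_i$. Let $(p_i)$ be a dense sequence of trigonometric polynomials in $C(\T)$, and put $h_i=\chi_ip_i$.

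The polynomial $R_{i,k}=(S_{\lfloor n_k/4\rfloor}h_i)\,Q_k$ has spectrum in $[n_k/4,2n_k]$ and norm at most $N_1(h_i)\|Q_k\|$. Since
$$\|h_i-S_{\lfloor n_k/4\rfloor}h_i\|\leq4N_1(h_i)/n_k,\qquad\|S_nQ_k\|\leq2n_k\|Q_k\|,$$
Lemma \ref{cut} gives
\begin{equation}\label{comm}
\|S_nR_{i,k}-h_iS_nQ_k\|\leq9N_1(h_i)\|Q_k\|\qquad\text{for all }n.
\end{equation}

Let $g_i$ be any analytic polynomials with $\sum\|g_i\|<\infty$, possibly all zero. Choose $k_i$ and $M_i$ inductively so that $9N_1(h_i)\|Q_{k_i}\|\leq2^{-i}$ and so that, with $R_i=R_{i,k_i}$, the polynomials $R_1,e_{M_1}g_1,R_2,e_{M_2}g_2,\ldots$ lie in successive blocks. The block of $R_i$ is taken to be $[\nu_i/4,2\nu_i]$, where $\nu_i=n_{k_i}$. Put
$$f=\sum_{i=1}^\infty(R_i+e_{M_i}g_i)\in\AD.$$
From \eqref{block} and \eqref{comm} we get
\begin{equation}\label{univ}
\|S_{\nu_i}f-f-\chi_ip_iS_{\nu_i}Q_{k_i}\|\to0
\end{equation}
and
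\begin{equation}\label{loc}
S^*R_i\leq2^{-i}\qquad\text{outside }G_i.
\end{equation}

\begin{theorem}\label{pointwise}
Let $E,D\subseteq\T$.\newline
(a) There is $f\in\AD\cap U_p(E)$ with $\Div(f)\subseteq D$ if and only if $E$ has property {\rm(P)} and
\begin{equation}\label{sand}
E\subseteq F\subseteq G\subseteq D\quad\text{for some $F_\sigma$ set $F$ and some $G_\delta$ set $G$}.
\end{equation}
In particular, $\AD\cap U_p(E)\neq\emptyset$ if and only if $E$ has property {\rm(P)}.\newline
(b) If these conditions hold and $D=\Div(g)$ for some $g\in\AD$, then $f$ can be chosen with $\Div(f)=D$.
\end{theorem}
\begin{proof}
Assume (P) and \eqref{sand}, and let $f$ be as above. If $h$ is Baire-1 on $E$, some subsequence of $(p_i)$ tends to $h-f$ pointwise on $E$. Also $\chi_iS_{\nu_i}Q_{k_i}\to1$ on $E$. By \eqref{univ}, $S_{\nu_i}f\to h$ on $E$ along that subsequence, so $f\in U_p(E)$. By \eqref{blockdiv},
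$$\Div(f)=\{S^*R_i\not\to0\}\cup\{S^*g_i\not\to0\},$$
and the first set lies in $G$ by \eqref{loc}. Taking $g_i=0$ proves the sufficiency in (a). Taking the $g_i$ of Lemma \ref{dec} proves (b).

Conversely, let $f\in\AD\cap U_p(E)$ with $\Div(f)\subseteq D$, and let $S_{n_k}f\to f+1$ on $E$. Then \eqref{sand} holds with
$$F=\bigcup_m\bigcap_{k\geq m}\{|S_{n_k}f-f|\geq\tfrac12\},\qquad G=\bigcap_m\bigcup_{n\geq m}\{|S_nf-f|>\tfrac14\}.$$
By Lemma \ref{rem}, $e_{n_k}u_{n_k}\to1$ on $E$. Given $\delta>0$, $E$ is therefore the increasing union of the sets
$$E_m=\{t\in E\,|\,|u_{n_k}(t)-e^{-in_kt}|\leq\delta/3\text{ for all }k\geq m\}.$$
Take $k\geq m$ so large that $u=u_{n_k}$ satisfies $4\|u\|_*\leq\delta/3$. For an arc $I$ let $c=\overline{u_I}$. If $t\in E_m$, $|e^{in_kt}-c|>\delta$ and $|s-t|<1/n_k$, then Lemma \ref{bern} gives $|u(s)-u_I|>\delta/3$. By Chebyshev's inequality, $\omega_{n_k}(E_m,\delta)\leq3\|u_{n_k}\|_*/\delta\to0$.
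\end{proof}

\begin{theorem}\label{uniform}
Let $K\subseteq\T$ be compact. Then $\AD\cap U(K)\neq\emptyset$ if and only if $K$ has property {\rm(U)}. In that case there is $f\in\AD\cap U(K)$ whose Fourier series converges uniformly on every compact set disjoint from $K$.
\end{theorem}
\begin{proof}
If $S_{n_k}f\to f+1$ uniformly on $K$, then $E_m=K$ for large $m$ in the preceding proof, and (U) follows. Conversely, assume (U) and construct $f$ with $F_i=K$, $G_i=[K]_i$ and $g_i=0$. Now $S_{\nu_i}Q_{k_i}\to1$ uniformly on $K$, so \eqref{univ} gives $f\in U(K)$. The last assertion follows from \eqref{block} and \eqref{loc}.
\end{proof}

For $C(\T)$ the same method gives an analytic criterion.

\begin{proposition}\label{cont}
There is $f\in U_p(E)$ with $\Div(f)\subseteq D$ if and only if \eqref{sand} holds and there are $n_1<n_2<\cdots$ and trigonometric polynomials $v_k$ of degree at most $n_k$ such that $\|v_k\|_*\to0$ and $\re(e_{n_k}v_k)\to1$ on $E$.
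\end{proposition}
\begin{proof}
For the necessity, obtain \eqref{sand} as before and apply Lemma \ref{rem} to $\re f$. For the sufficiency, define $Q_k$ from $v_k$ as in the proof of Lemma \ref{peak}. By \eqref{fejer} and Lemma \ref{bern}, $\|S_{n_k}Q_k-e_{n_k}v_k\|\to0$, so $S_{n_k}(\re Q_k)\to1$ on $E$. Repeat the construction with $\re Q_k$ in place of $Q_k$ and $g_i=0$. The blocks become $\{\nu_i/4\leq|l|\leq2\nu_i\}$, for which \eqref{block} is still valid. Since $S_n=\Pi_n-\Pi_{-n-1}$, \eqref{comm} holds with a larger constant. So \eqref{univ} and \eqref{loc} follow as before.
\end{proof}

\section{The exact set of divergence.}

In this section we use the Carleson--Hunt inequality \cite{H},
$$\|S^*g\|_2+\big\|\sup_n|\Pi_ng|\big\|_2\leq C\|g\|_2.$$
It first shows that $S^*g$ cannot be small at a point and large on much of an arc through that point.

\begin{lemma}\label{blo}
If $g$ is an analytic polynomial, $I$ is an arc, $t\in I$ and $\beta>0$, then
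$$|\{s\in I\,|\,S^*g(s)\geq2S^*g(t)+\beta\}|\leq C\|g\|\,|I|/\beta.$$
\end{lemma}
\begin{proof}
Let $N=\lceil1/|I|\rceil$ and $W_n=\frac1N\sum_{k=1}^NS_{n+k}$. Then
$$W_ng-S_ng=e_{n+1}y_n,\qquad y_n=\sigma_N(\mathrm{Id}-\Pi_{-1})(e_{-n-1}g).$$
We have $|y_n(t)|\leq2S^*g(t)$ and $\|y_n\|_*\leq C\|g\|$. By Lemma \ref{bern}, $|y_n|\leq2S^*g(t)+C\|g\|$ on $I$.

Let $g_0$ equal $g$ on the concentric arc $3I$ and $0$ elsewhere. The kernel of $W_n$ is bounded by $C/(Nx^2)$, so $|W_n(g-g_0)|\leq C\|g\|$ on $I$. Also $|W_ng_0|\leq S^*g_0$. Hence
$$S^*g\leq2S^*g(t)+C\|g\|+S^*g_0\qquad\text{on }I.$$
By the Carleson--Hunt inequality the mean of $S^*g_0$ over $I$ is at most $C\|g\|$, and Chebyshev's inequality finishes the proof.
\end{proof}

In the other direction we need small polynomials whose partial sums are large on a given set and yet bounded everywhere. We obtain them by duality, in the spirit of Oberlin \cite{O}, from an inequality of Vinogradov \cite{V}: for finitely many trigonometric polynomials $y_n$,
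\begin{equation}\label{vin}
\Big|\Big\{\Big|\sum_n\Pi_ny_n\Big|>\lambda\Big\}\Big|\leq\frac{C_0}\lambda\sum_n\|y_n\|_1,\qquad\lambda>0,
\end{equation}
with $C_0$ absolute. We recall why it holds. The operator $(z_n)\mapsto\sum e_n\Pi_0z_n$ maps $L^2(\ell^1)$ to $L^2$, by the dual of the Carleson--Hunt inequality. Its kernel $\big(e^{ins}/(1-e^{-i(s-t)})\big)_n$ satisfies H\"ormander's condition in $t$ for the $\ell^\infty$ norm. The Calder\'on--Zygmund decomposition therefore gives weak type $(1,1)$, and one takes $z_n=e_{-n}y_n$.

\begin{lemma}\label{glob}
Let $B=64C_0$. For every $\epsilon>0$ there is $\eta>0$ such that, for every compact $A$ with $|A|\leq\eta$, some analytic polynomial $P$ satisfies $\|P\|\leq\epsilon$, $S^*P\leq B$ on $\T$ and $S^*P\geq2$ on $A$.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the convex set of trigonometric polynomials $\phi$ with $\|\phi\|\leq\epsilon$ and $\|\Pi_n\phi\|\leq B$ for all $n\in\mathbb Z$. It suffices to find $\phi\in\mathcal C$ with $\re\Pi_0\phi>2$ on $A$, for then $P=e_M\phi$ works for large $M$.

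Suppose there is none. By the Hahn--Banach theorem there is a probability measure $\mu$ on $A$ with $|\int\Pi_0\phi\,d\mu|\leq2$ for all $\phi\in\mathcal C$. The set $\mathcal C$ is stable under convolution with probability measures. So we may replace $\mu$ by a smooth density $h\geq0$ with $\int h=1$ and $|\{h>0\}|\leq2\eta$. Let $\widetilde h$ be the conjugate function and
$$W=\Pi_0h=\tfrac12(1+h-i\widetilde h).$$
Then $|\int\phi\overline W|\leq2$ for $\phi\in\mathcal C$.

Fix $N$ with $\|\sigma_NW-W\|\leq1$. The map $\phi\mapsto\big(\phi/\epsilon,(\Pi_n\phi/B)_{|n|\leq N}\big)$ embeds the polynomials of degree at most $N$ in a product of copies of $C(\T)$, and those in $\mathcal C$ form the unit ball for the induced maximum norm. Extend the functional $\phi\mapsto\int\phi\overline W$ to the product and compare Fourier coefficients. This gives measures $\nu,\nu_n$ with
\begin{equation}\label{split}
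\sigma_NW=\sigma_N\nu+\sum_{|n|\leq N}\Pi_n\sigma_N\nu_n,\qquad\epsilon\|\nu\|+B\sum_n\|\nu_n\|\leq2,
\end{equation}
the norms being total variations.

The function $h+i\widetilde h$ extends holomorphically to $\mathbb D$, with positive real part and value $1$ at $0$. Compose it with the harmonic measure of $\{iy\,|\,|y|\geq\lambda\}$ in the right half-plane. The composition is at most $1$, and it tends to $0$ at the points of $\T$ where $h=0$ and $|\widetilde h|<\lambda$. By the mean value property,
$$|\{|\widetilde h|\geq\lambda\}|+2\eta\geq\frac2\pi\arctan\frac1\lambda\geq\frac1{2\lambda},\qquad\lambda\geq1.$$

Let $8\leq\lambda\leq1/(16\eta)$. Then $|\sigma_NW|\geq3\lambda/8$ on a set of measure at least $3/(8\lambda)$. By \eqref{vin}, the sum over $n$ in the first part of \eqref{split} exceeds $\lambda/4$ in modulus on a set of measure at most $1/(8\lambda)$. Hence $|\{|\sigma_N\nu|\geq\lambda/8\}|\geq1/(4\lambda)$. Integrating in $\lambda$,
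$$\frac2\epsilon\geq\|\sigma_N\nu\|_1\geq\frac1{32}\log\frac1{128\eta},$$
which is false for small $\eta$.
\end{proof}

\begin{lemma}\label{local}
For every $0<\epsilon<1$ there is $\eta>0$ with the following property. Let $A$ be compact and $V$ open, with $A\subseteq V\neq\T$, and suppose that $|A\cap I|\leq\eta|I|$ for every open arc $I\not\subseteq V$. Then some analytic polynomial $P$ satisfies
$$\|P\|\leq\epsilon,\quad S^*P\leq B+1,\quad S^*P\geq1\text{ on }A,\quad S^*P\leq\epsilon\text{ outside }V.$$
\end{lemma}
\begin{proof}
Consider the maximal closed dyadic arcs $I$ with $3I\subseteq V$. They cover $V$, and the points of $2I$ are at a distance from $\T\setminus V$ comparable to $|I|$. So the arcs $2I$ have bounded overlap, and only finitely many of the $I$, say $I_1,\ldots,I_r$, meet $A$. By maximality the interior of $8I_i$ is not contained in $V$, whence $|A\cap I_i|\leq8\eta|I_i|$.

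Write $|I_i|=1/q_i$ and let $0<\epsilon'<1$. The map $t\mapsto q_it$ takes $A\cap I_i$ to a compact set of measure at most $8\eta$. If $\eta$ is small enough in terms of $\epsilon'$, Lemma \ref{glob} gives a polynomial $P_i$ for this set. Then $h_i(t)=P_i(q_it)$ has spectrum in $q_i\mathbb Z$ and
$$\|h_i\|\leq\epsilon',\qquad S^*h_i\leq B,\qquad S^*h_i\geq2\text{ on }A\cap I_i.$$

By rescaling a fixed smooth function we get $0\leq\chi_i\leq1$, equal to $1$ on $I_i$ and supported in $2I_i$, with $N_{q_i}(\chi_i)\leq C$. Let $p_i$ be a Fourier partial sum of $\chi_i$ with $\|p_i-\chi_i\|\leq\epsilon'/r$. Put
$$P=\sum_{i=1}^re_{M_i}p_ih_i,$$
with $M_i$ chosen so that the terms are analytic and lie in successive blocks. By the bounded overlap, $\sum|p_ih_i|\leq C\epsilon'$. Thus $\|P\|\leq C\epsilon'$, and the complete blocks contribute at most $C\epsilon'$ to any partial sum of $P$. Applying Lemma \ref{cut} to the one remaining block we obtain
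$$\big\|S^*P-\max_i\chi_iS^*h_i\big\|\leq C\epsilon'.$$
It remains to take $\epsilon'$ a small multiple of $\epsilon$.
\end{proof}

\begin{theorem}\label{exact}
A set $D\subseteq\T$ equals $\Div(f)$ for some $f\in\AD$ if and only if it has property $(\Delta)$.
\end{theorem}
\begin{proof}
Let $D=\Div(f)$, so that $D\neq\T$ by Carleson's theorem. Take $g_j$ from Lemma \ref{dec} with $\|g_j\|\leq4^{-j}$, and put $w_j=S^*g_j$. These functions are continuous, so there are finite unions of closed arcs with
$$\{w_j\geq2/m\}\subseteq A_{m,j}\subseteq\{w_j>1/m\}.$$
Then $D=\bigcup_m\limsup_jA_{m,j}$. If $w_j(t)\leq1/(4m)$, Lemma \ref{blo} shows that $A_{m,j}$ has density at most $Cm4^{-j}$ in every arc containing $t$. So for fixed $m$ and large $j$ we have $w_j>1/(4m)$ on $A_{m,j}(2^{-j})$. Hence $\limsup_jA_{m,j}(2^{-j})\subseteq D$, and $(\Delta)$ holds.

Conversely, assume $(\Delta)$. Let $\eta_i$ correspond to $\epsilon=2^{-i}$ in Lemma \ref{local}, and choose $j_1<j_2<\cdots$ with $2^{1-j_i}\leq\eta_i$. Put
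$$A'_{m,i}=\bigcup_{j_i\leq j<j_{i+1}}A_{m,j},\qquad V_{m,i}=\bigcup_{j_i\leq j<j_{i+1}}A_{m,j}(2^{-j}).$$
If an open arc $I$ is not contained in $V_{m,i}$, then $|A'_{m,i}\cap I|\leq\sum_{j\geq j_i}2^{-j}|I|\leq\eta_i|I|$. Since $D\neq\T$, for each $m$ we have $V_{m,i}\neq\T$ for all large $i$. For these $i$ let $P_{m,i}$ be given by Lemma \ref{local}, and for the others let $P_{m,i}=0$.

Arrange the polynomials $2^{-m}P_{m,i}$ in one sequence $(g_j)$. Then $\sum\|g_j\|\leq1$. If $t\in D$, then for some $m$ we have $S^*P_{m,i}(t)\geq1$ for infinitely many $i$, so $S^*g_j(t)\not\to0$. If $t\notin D$, then $S^*P_{m,i}(t)\to0$ as $i\to\infty$ for each $m$. Together with $S^*P_{m,i}\leq B+1$ this gives $S^*g_j(t)\to0$. Now Lemma \ref{dec} applies.
\end{proof}

Theorems \ref{pointwise} and \ref{exact} together give the complete statement.

\begin{theorem}\label{main}
There is $f\in\AD\cap U_p(E)$ with $\Div(f)=D$ if and only if $E$ has property {\rm(P)}, $D$ has property $(\Delta)$, and \eqref{sand} holds.
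\end{theorem}

Every null $F_\sigma$ set $\bigcup K_m$, with $K_m$ compact, has property $(\Delta)$: take for $A_{m,j}$ a closed metric neighbourhood of $K_m$ of measure at most $4^{-j}$. One might expect the same of every null $G_{\delta\sigma}$ set, but this already fails for $G_\delta$ sets.

\begin{proposition}\label{notgd}
If $f\in\AD$ and $\Div(f)$ is dense in some arc, then $\Div(f)$ is not a $G_\delta$ set.
\end{proposition}
\begin{proof}
Let $D=\Div(f)$, let $w_j$ be as in the last proof, and put $w^J=\sup_{j\geq J}w_j$. Summing Lemma \ref{blo} over $j\geq J$, we find for each $\beta>0$ a number $J(\beta)$ such that, for $J\geq J(\beta)$ and every arc $I$,
\begin{equation}\label{half}
w^J(t)\leq\beta/3\text{ for some }t\in I\ \Longrightarrow\ |I\cap\{w^J>\beta\}|<|I|/2.
\end{equation}

Suppose that $D=\bigcap G_k$, with open sets $\T=G_0\supseteq G_1\supseteq\cdots$. By Baire's theorem there are $\beta_0>0$ and an open arc $I_0$ in which $\{\limsup w_j>\beta_0\}$ is dense. Since $|D|=0$, we can pick $t_0\in I_0\setminus D$. Put $J_0=0$. We construct open arcs $I_i$, points $t_i\in I_i\setminus D$, integers $J_i$ and numbers $\beta_i$ with
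$$\beta_i/3<w^{J_i}(t_i)\leq\beta_i,\qquad i\geq1.$$

Let $k_i$ be the least $k$ with $t_{i-1}\notin G_k$, and let $\beta_i=\beta_0/k_i$. Choose $J_i>\max(J_{i-1},J(\beta_i))$ with $w^{J_i}(t_{i-1})\leq\beta_i/3$. Choose $I_i\ni t_{i-1}$ with $|I_i|<1/i$ and with closure in $I_{i-1}\cap G_{k_i-1}$. For $i\geq2$ we take $J_i$ so large, and then $I_i$ so small, that
\begin{equation}\label{level}
\beta_{i-1}/3<\max_{J_{i-1}\leq j<J_i}w_j<2\beta_{i-1}\qquad\text{on }I_i.
\end{equation}
The set $O=\{w^{J_i}>\beta_i\}$ is open and dense in $I_0$, so it contains a subarc of $I_i$. By \eqref{half} it fills less than half of $I_i$. By continuity it fills exactly half of some subarc $I'\subseteq I_i$, and then \eqref{half} gives $w^{J_i}>\beta_i/3$ on $I'$. We take $t_i\in I'\setminus(O\cup D)$.

The $t_i$ converge to a point $t\in\bigcap I_i$, and $(k_i)$ is nondecreasing. If $k_i\to\infty$, then $t\in\bigcap G_k=D$, while \eqref{level} gives $w_j(t)\to0$. If $k_i=k$ for all large $i$, then $t\notin G_k$, so $t\notin D$, while \eqref{level} gives $\limsup w_j(t)>0$. Both are impossible.
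\end{proof}

\section{Sets which accept universality and sets which do not.}

If $n_1<n_2<\cdots$ and $e^{in_kt}\to1$ for all $t\in E$, then $E$ has property (P). Indeed, take $c=1$ and $E_m=\{t\in E\,|\,|e^{in_kt}-1|\leq\delta\text{ for }k\geq m\}$. In the same way, a compact set on which $e_{n_k}\to1$ uniformly (a Dirichlet set) has property (U). By Dirichlet's approximation theorem the first remark covers all countable sets. We obtain the sharp form of Theorems 3.1 and 3.2 of \cite{PP}.

\begin{corollary}
Let $E$ be countable. There is $f\in\AD\cap U_p(E)$ with $\Div(f)\subseteq D$ if and only if $D$ contains a $G_\delta$ set containing $E$. In particular, $\Div(f)$ can be made null for the Hausdorff measure of any prescribed gauge function, and $\Div(f)=E$ is possible exactly when $E$ is $G_\delta$.
\end{corollary}
\begin{proof}
Use Theorem \ref{pointwise} with $F=E$. A countable set lies in a $G_\delta$ set which is null for the given gauge, and $E\subseteq\Div(f)$ whenever $f\in U_p(E)$.
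\end{proof}

When $E$ is dense, $\Div(f)$ thus contains a dense $G_\delta$ set, as observed in \cite{PP}. By Proposition \ref{notgd} it is never itself $G_\delta$.

The next example solves problem I and answers problem III in the negative.

\begin{corollary}
Let $K$ be the set of points $2\pi\sum_{l\geq1}a_l2^{-l}$, where $a_l\in\{0,1\}$ and $a_l=0$ whenever $j^3<l\leq j^3+j$ for some $j$. Then $K$ is perfect and has Hausdorff dimension $1$, and there is an explicit $f\in\AD\cap U(K)$ with $\Div(f)=K$.
\end{corollary}
\begin{proof}
There are infinitely many free digits, so $K$ is perfect. Choosing them independently and uniformly gives a measure on $K$ for which each dyadic arc of generation $l$ has mass at most $2^{-l+O(l^{2/3})}$. Hence the dimension is $1$.

Put $m_j=2^{j^3}$, $n_j=2jm_j$, $H_j=\sum_{l=1}^j1/l$, and consider the dilated Fej\'er polynomials
$$Q_j=\frac1{H_j}\sum_{l=1}^j\frac{e_{(2j-l)m_j}-e_{(2j+l)m_j}}l.$$
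They have spectrum in $[n_j/2,3n_j/2]$, and $\|Q_j\|\leq C/H_j$. On $K$ we have $|e_{m_j}-1|\leq2\pi2^{-j}$, hence $|S_{n_j}Q_j-1|\leq4\pi j2^{-j}$. So the $Q_j$ can replace the polynomials of Lemma \ref{peak} in the construction of the function of Theorem \ref{uniform}.
\end{proof}

A compact set $K$ is uniformly perfect if there is $0<a<1$ such that, for all $t\in K$ and all small $r$, some $s\in K$ satisfies $ar\leq|s-t|\leq r$. Such sets exclude even pointwise universality in $C(\T)$.

\begin{proposition}\label{up}
If $K$ is uniformly perfect and $E\cap K$ is of the second category in $K$, then $U_p(E)=\emptyset$.
\end{proposition}
\begin{proof}
Otherwise take $n_k,v_k$ from Proposition \ref{cont}, and let $\delta>0$. By the category assumption there are $m$ and a nonempty relatively open subset of $K$ on which $|\re(e_{n_k}v_k)-1|\leq\delta$ for all $k\geq m$. Fix $t_1$ in this subset. For large $n=n_k$ the subset also contains points $t_2,t_3$ with
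$$\frac an\leq|t_2-t_1|\leq\frac1n,\qquad\frac{a^2}{2n}\leq|t_3-t_1|\leq\frac a{2n}.$$
The three points $z_l=e^{int_l}$ of the unit circle have mutual distances bounded below in terms of $a$. Hence $\sum\gamma_lz_l=0$ for some real $\gamma_l$ with $\sum\gamma_l=1$ and $\sum|\gamma_l|\leq\Gamma$, where $\Gamma$ depends only on $a$. By Lemma \ref{bern}, $|\re(z_lv_k(t_1))-1|\leq2\delta$ for $l=1,2,3$ when $k$ is large. Multiplying by $\gamma_l$ and summing gives $1\leq2\Gamma\delta$, which is false for small $\delta$.
\end{proof}

\begin{corollary}
Let $K$ be the Cantor set obtained from $[0,\pi]$ by keeping, at the $j$-th step, the two end subarcs of relative length $\xi_j$ of each arc, where $\sup\xi_j<1/2$. If $\inf\xi_j=0$, then $\AD\cap U(K)\neq\emptyset$. If $\inf\xi_j>0$, then $U_p(K)=\emptyset$.
\end{corollary}
\begin{proof}
If $\inf\xi_j>0$, then $K$ is uniformly perfect and Proposition \ref{up} applies.

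Otherwise let $j\to\infty$ along a sequence with $\xi_j\to0$. The arcs of the $j$-th step have length $\ell_j=\pi\xi_1\cdots\xi_j$ and mutual distances at least $\gamma\ell_{j-1}$, where $\gamma=1-2\sup\xi_j$. Take $n=\lceil(\ell_{j-1}\ell_j)^{-1/2}\rceil$, so that $n\ell_j\to0$ and $n\ell_{j-1}\to\infty$. Given $\delta>0$, for large $j$ the oscillation of $e_n$ on each of these arcs is at most $\delta$, and their $1/n$-neighbourhoods have length at most $3/n$. If an arc $I$ meets at most one neighbourhood, a suitable $c$ makes the quotient in the definition of $\omega_n(K,\delta)$ zero. If it meets two or more, they fill a proportion at most $C/(\gamma n\ell_{j-1})$ of $I$. So $K$ has property (U).
\end{proof}

For $C(\T)$ two questions remain.

I. \emph{Is there a geometric form, like {\rm(P)}, of the criterion in Proposition \ref{cont}?}

II. \emph{Does $\Div(f)$ have property $(\Delta)$ for every $f\in C(\T)$?}\newline
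By Theorem \ref{exact} every set with property $(\Delta)$ occurs. Our proof of the converse uses analyticity, through Lemma \ref{blo}.

\end{document}
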